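\documentclass[12pt,oneside]{amsart}

\usepackage{amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\phi}{\varphi}

\title[Ivrii's conjecture and a maximum principle]{Ivrii's conjecture for some outer billiard orbits via a maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short elementary proof of Sharipova's theorem that the $(2n+1,n)$ and $(2n,n-1)$-periodic points of a planar outer billiard form sets with empty interior. The proof compares the heights of two orbits and takes no derivatives, so it applies to every strictly convex table with $C^1$ boundary. The same comparison shows that these sets have measure zero.
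\end{abstract}

\maketitle

\section{Introduction}

Ivrii \cite{ivrii} obtained the second term in Weyl's asymptotic formula for the eigenvalues of the Laplacian under a dynamical hypothesis, which he expected always to hold.

\begin{conjecture}[Ivrii]
For the billiard in a bounded Euclidean domain with smooth boundary, almost every point of the phase space is non-periodic.
\end{conjecture}

Period 3 was settled by Rychlik \cite{rychlik} in the plane and by Vorobets \cite{vorobets} in all dimensions, and period 4 in the plane by Glutsyuk and Kudryashov \cite{glutsyuk-kudryashov}. A proof for all periods in the plane has just been announced by Hu, Huang and Zou \cite{hu-huang-zou}, who also report a preprint of Peng and Wu. Analogues for small periods have recently been studied for outer length billiards \cite{bialy-tabachnikov} and for outer billiards in higher dimensions \cite{multidim}.

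This note concerns planar outer billiards. In Section 2 we recall their definition and give a new proof of the main theorem of Sharipova \cite[Theorem 1.2]{sharipova}, in the following form.

\begin{theorem}\label{main}
For the outer billiard about a strictly convex planar body with $C^1$ boundary, the set of $(2n+1,n)$-periodic points has empty interior, and so does the set of $(2n,n-1)$-periodic points.
\end{theorem}

Here an $(N,m)$-periodic point has period $N$, not necessarily minimal, and winding number $m$. The two cases are thus $N-2m=1$ and $N-2m=2$. In \cite{sharipova} the boundary is assumed to be smooth and positively curved. Earlier, Genin and Tabachnikov \cite{genin-tabachnikov} had treated period 3, Tumanov and Zharnitsky \cite{tumanov-zharnitsky} periods 3 and 4, and Tumanov \cite{tumanov} the type $(5,2)$ and, under a condition on the angles, the type $(6,2)$.

The only previous proof for all $n$ that we know of is the one in \cite{sharipova}. It uses the formula of Gutkin and Katok \cite{gutkin-katok} for the differential of the map, writes the differential of an iterate as a product of shears and rotations, and follows a half-line through this product to see that it is not the identity. We replace all of this by one geometric fact: a point above the table cannot rise unless one of its two tangency points falls. It follows that the alternating difference of heights of two nearby orbits can be extremal only at vertices that are level with the table. There are just $N-2m$ such vertices, which turns out to be too few.

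With a little more bookkeeping the two orbits need not be close. This gives a stronger result, which is not used in the proof of Theorem \ref{main}.

\begin{theorem}\label{unique}
Let $X$ be a strictly convex planar body with $C^1$ boundary, and let $N-2m\in\{1,2\}$. Every ray from an interior point of $X$ contains at most one $(N,m)$-periodic point, and every point of $\partial X$ lies on at most one $(N,m)$-periodic trajectory. The set of $(N,m)$-periodic points has measure zero.
\end{theorem}

For periods 3 and 4 and positively curved tables, the last two assertions are in \cite[Section 2.1]{sharipova}. From there we take the idea of comparing two trajectories by convexity, and the use of Fubini's theorem. Looking at the extrema and sign changes of a difference of two solutions is a classical device, familiar from Sturm theory and from twist maps.

\section{Ivrii's conjecture for planar outer billiards}

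Let $X\subset\mathbb R^2$ be a compact strictly convex body with $C^1$ boundary. The \emph{outer billiard map} $F$ reflects a point $x\notin X$ in the tangency point of the tangent ray from $x$ that has $X$ on its left. It is a homeomorphism of the exterior of $X$. An orbit $x_i=F^i(x_0)$, $i\in\mathbb Z$, gives a polygonal \emph{trajectory}, whose side $x_ix_{i+1}$ touches $X$ at
\[
z_i=\tfrac12(x_i+x_{i+1}).
\]
At each vertex the trajectory turns left by an angle in $(0,\pi)$, and $X$ lies in the angle $\angle x_{i-1}x_ix_{i+1}$. The orbit is \emph{$(N,m)$-periodic} if $x_N=x_0$ and the total turn over $N$ consecutive vertices is $2\pi m$.

A point $z\in\partial X$ is \emph{visible} from $x$ if the tangent line at $z$ strictly separates $x$ from the interior of $X$. The points visible from $x_i$ form the open counterclockwise arc from $z_{i-1}$ to $z_i$.

\subsection{A maximum principle for two orbits}

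Choose a horizontal direction and let $h$ be the vertical coordinate, or height. The top and bottom points of $X$ cut $\partial X$ into two arcs, on each of which $h$ is strictly monotone. We say that $x$ is \emph{above} $X$ if $h(x)\ge\max_X h$, and \emph{below} $X$ if $h(x)\le\min_X h$. For two orbits $(x_i)$ and $(x_i')$ put
\[
\delta_i=(-1)^i\bigl(h(x_i')-h(x_i)\bigr).
\]
Since the tangency points are midpoints,
\begin{equation}\label{midpoint}
2\bigl(h(z_i')-h(z_i)\bigr)=(-1)^i(\delta_i-\delta_{i+1}).
\end{equation}

\begin{lemma}\label{max}
If $\delta$ has a positive maximum or a negative minimum at $k$, then $x_k$ and $x_k'$ are neither both above $X$ nor both below $X$.
\end{lemma}

\begin{proof}
Suppose otherwise. Rotating the picture by $\pi$, or exchanging the orbits, only changes the sign of $\delta$. So we may assume that both points are above $X$ and that $x_k'$ is higher than $x_k$. Then $\delta_k$ is a maximum if $k$ is even and a minimum if $k$ is odd. In both cases \eqref{midpoint} gives
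\[
h(z_{k-1}')\ge h(z_{k-1}),\qquad h(z_k')\ge h(z_k).
\]
The arc visible from a point above $X$ climbs from its first endpoint to the top of $X$ and then descends to its second endpoint (one of the two parts may be empty). Hence the arc visible from $x_k'$ is contained in the arc visible from $x_k$. In particular, neither $z_{k-1}$ nor $z_k$ is visible from $x_k'$, which means that $x_k'$ lies in the closed angle $\angle z_{k-1}x_kz_k$. But no point of this angle is higher than $x_k$.
\end{proof}

\subsection{New proof for $(2n+1,n)$ and $(2n,n-1)$}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $x_0$ lies in an open set of $(N,m)$-periodic points. Choose an interior point $o$ of $X$ such that the line $ox_0$ is parallel to no side of the trajectory, and declare this line horizontal. The direction of motion makes $m$ full turns in a period, so it crosses the horizontal at exactly $2m$ of the $N$ vertices. Call these vertices \emph{tips}. The two sides at a tip both go down from it or both go up, so a tip is strictly above or strictly below $X$. In particular, $x_0$ is not a tip.

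Take an $(N,m)$-periodic point $x_0'\ne x_0$ on the segment $ox_0$, so close to $x_0$ that for every tip $x_i$ the points $x_i$ and $x_i'$ are both above or both below $X$. Any tangent line that meets the segment $ox_0'$ strictly separates $x_0$ from $o$. Hence $z_{-1},z_{-1}',z_0',z_0$ are distinct and lie in this order on the arc from $z_{-1}$ to $z_0$. The height is strictly monotone on this arc, because neither the top nor the bottom of $X$ is visible from $x_0$. So one of the two tangency points has moved up and the other down, and \eqref{midpoint} gives
\begin{equation}\label{signs}
\delta_0=0,\qquad \delta_{-1}\delta_1<0.
\end{equation}

Since $\delta_{i+N}=(-1)^N\delta_i$, it follows that $\delta$ has a positive maximum $\delta_k$ and a negative minimum $\delta_l$. Modulo $N$, the indices $k$ and $l$ differ from $0$ and, by Lemma \ref{max}, from the $2m$ indices of the tips. If $N=2m+1$, no index is left. If $N=2m+2$, only one is left, so $k\equiv l\pmod N$ and $\delta_k=\delta_l$. Both cases are impossible.
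\end{proof}

\begin{remark}
At a corner of $X$ a tangency point need not move, and \eqref{signs} can fail. So can the theorem: tables with corners may have open sets of 4-periodic points \cite[Section 5]{genin-tabachnikov}.
\end{remark}

\subsection{Uniqueness and measure zero}

Two distant orbits may have their tips at different indices, so we now keep track of where the tips are.

\begin{proof}[Proof of Theorem \ref{unique}]
If either uniqueness assertion fails, there are $(N,m)$-periodic points $x_0\ne x_0'$ with $x_0'$ on a segment $ox_0$, where either $o$ is interior to $X$ or $o=z_0=z_0'$. Rotate the picture so that the vector from $x_0$ to $o$ points horizontally to the right. Then $\delta_0=0$.

The sequence $\delta$ again takes both signs. For interior $o$ this is \eqref{signs}, whose derivation used neither the closeness of the orbits nor the absence of horizontal sides. If $o=z_0=z_0'$, then $o$ is the bottom of $X$ and $\delta_0=\delta_1=0$. The tangent line at $z_{-1}'$ crosses the segment $ox_0$ at $x_0'$. So $z_{-1}'$ is visible from $x_0$, and is therefore lower than $z_{-1}$. Likewise $z_1'$ is visible from $x_1$ and lower than $z_1$. By \eqref{midpoint}, $\delta_{-1}>0>\delta_2$.

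Let $\alpha_i=\angle x_{i-1}x_ix_{i+1}$ and $\phi_i=\angle ox_0x_1+\alpha_1+\dots+\alpha_i$, and define $\phi_i'$ in the same way for the second orbit. Since $\angle ox_0x_1\le\alpha_0$,
\[
0\le\phi_0<\phi_1<\dots<\phi_{N-1}\le\alpha_0+\dots+\alpha_{N-1}=(N-2m)\pi\le2\pi.
\]
For $0<i<N$, the rays from $x_i$ that meet $X$ have arguments between $i\pi-\phi_i$ and $i\pi-\phi_{i-1}$. Thus, for even $i$, the vertex $x_i$ is above $X$ if $\phi_i\le\pi$, and below $X$ if $\phi_{i-1}\ge\pi$. For odd $i$ the words ``above'' and ``below'' are exchanged. The same holds for the second orbit.

Suppose that $\delta$ has a positive maximum at $k$, where $0<k<N$. If $k$ is even, then $x_k'$ is higher than $x_k$, so by Lemma \ref{max} the point $x_k$ is not above $X$ and $x_k'$ is not below $X$. If $k$ is odd, then likewise $x_k$ is not below $X$ and $x_k'$ is not above $X$. Either way,
\begin{equation}\label{atmax}
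\phi_k>\pi>\phi_{k-1}'.
\end{equation}
Exchanging the orbits, we see that a negative minimum at $l$, where $0<l<N$, gives
\begin{equation}\label{atmin}
\phi_l'>\pi>\phi_{l-1}.
\end{equation}

The $N$-periodic sequence $|\delta_i|$ attains its maximum strictly between $0$ and $N$, so at least one of \eqref{atmax} and \eqref{atmin} occurs. This is impossible if $N-2m=1$, since then no $\phi_i$ or $\phi_i'$ with $i<N$ exceeds $\pi$. If $N-2m=2$, then $\delta$ itself is $N$-periodic and both occur. Now $\phi_k>\phi_{l-1}$ gives $k\ge l$, and $\phi_l'>\phi_{k-1}'$ gives $l\ge k$. So $k=l$, contradicting $\delta_k>0>\delta_l$.

Finally, the set of $(N,m)$-periodic points is closed in the exterior of $X$, and it meets each ray from a fixed interior point at most once. By Fubini's theorem in polar coordinates, it has measure zero.
\end{proof}

\begin{remark}
Uniqueness does not extend to all types. In \cite[Section 2.3]{sharipova} there is a smooth table with infinitely many $(8,1)$-periodic trajectories through one boundary point.
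\end{remark}

\begin{thebibliography}{99}

\bibitem{bialy-tabachnikov}
M. Bialy and S. Tabachnikov, \emph{Remarks on the outer length billiards}, arXiv:2603.05998.

\bibitem{genin-tabachnikov}
D. Genin and S. Tabachnikov, \emph{On configuration spaces of plane polygons, sub-Riemannian geometry and periodic orbits of outer billiards}, J. Mod. Dyn. \textbf{1} (2007), 155--173.

\bibitem{glutsyuk-kudryashov}
A. Glutsyuk and Yu. Kudryashov, \emph{No planar billiard possesses an open set of quadrilateral trajectories}, J. Mod. Dyn. \textbf{6} (2012), 287--326.

\bibitem{gutkin-katok}
E. Gutkin and A. Katok, \emph{Caustics for inner and outer billiards}, Comm. Math. Phys. \textbf{173} (1995), 101--133.

\bibitem{hu-huang-zou}
H. Hu, L.-H. Huang and W. Zou, \emph{Ivrii's conjecture and the two-term Weyl law in the plane}, arXiv:2612.30032.

\bibitem{ivrii}
V. Ya. Ivrii, \emph{Second term of the spectral asymptotic expansion of the Laplace--Beltrami operator on manifolds with boundary}, Funct. Anal. Appl. \textbf{14} (1980), 98--106.

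\bibitem{multidim}
\emph{Ivrii's conjecture for 3-periodic multidimensional outer billiards}, preprint, arXiv:2612.31983.

\bibitem{rychlik}
M. Rychlik, \emph{Periodic points of the billiard ball map in a convex domain}, J. Differential Geom. \textbf{30} (1989), 191--205.

\bibitem{sharipova}
A. Sharipova, \emph{Ivrii's conjecture for some cases in outer and symplectic billiards}, arXiv:2402.18782.

\bibitem{tumanov}
A. Tumanov, \emph{Scarcity of periodic orbits in outer billiards}, J. Geom. Anal. \textbf{30} (2020), no.~3; arXiv:1706.03882.

\bibitem{tumanov-zharnitsky}
A. Tumanov and V. Zharnitsky, \emph{Periodic orbits in outer billiard}, Int. Math. Res. Not. (2006); arXiv:math/0608529.

\bibitem{vorobets}
Ya. B. Vorobets, \emph{On the measure of the set of periodic points of a billiard}, Math. Notes \textbf{55} (1994), 455--460.

\end{thebibliography}

\end{document}
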